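\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hscale=0.70,vscale=0.775,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OS}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\aid}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\vir}{\mathrm{vir}}
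\newcommand{\ev}{\operatorname{ev}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\bs}{\operatorname{Bs}}
\newcommand{\Hdg}{\operatorname{Hdg}}

\title[Alpha Invariants without K-Stability]{Higher Codimensional Alpha Invariants without K-Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the higher codimensional alpha invariants of every Fano manifold of dimension $n$ satisfy the sharp inequality $\alpha^{(k)}+\alpha^{(n+1-k)}\geq 1$. In particular they are at least $1/2$ in every codimension $k>n/2$. In this range we also prove the bound $\alpha^{(k)}\geq k/(n+1)$, known for K-semistable varieties, with no stability assumption. It holds for all Fano manifolds if $k\geq n-2$, and otherwise whenever the Hodge classes of codimension less than $n-k$ are generated by divisors. Equality for $k=n$ characterizes projective space among all Fano manifolds. The main tool is a zero estimate for the quantum differential equation.
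\end{abstract}
\maketitle

\section{Introduction}
All varieties are defined over $\C$. A Fano manifold is a smooth connected projective variety $X$ with $-K_X$ ample. Its dimension is denoted by $n\geq 1$.

Projective space has the largest volume \cite{Fuj} and the smallest alpha invariant \cite{FO,Jia} among K-semistable Fano manifolds. Zhu \cite{Zhu} connected these two facts by means of the following invariants.

\begin{definition}[\cite{Zhu}]
For $1\leq k\leq n$, the alpha invariant of codimension $k$ is
$$
\alpha^{(k)}(X):=\inf\left\{\lct\left(X,\tfrac1r\HH\right)\ \middle|\ r\geq 1,\ \HH\subset|-rK_X|,\ \codim\bs\HH\geq k\right\}.
$$
\end{definition}

Thus $\alpha^{(1)}(X)$ is Tian's alpha invariant, and $\alpha^{(1)}(X)\leq\cdots\leq\alpha^{(n)}(X)$. Zhu proved that a K-semistable Fano variety satisfies
\begin{equation}\label{zhu}
\alpha^{(k)}(X)\geq\frac{k}{n+1}.
\end{equation}
He also showed that $\PP^n$ is the only K-semistable Fano manifold on which this value is realized, provided that $k$ divides $n$.

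Much less is known about the invariants $\alpha^{(k)}$ of an arbitrary Fano manifold. Boundedness \cite{KMM} gives a positive lower bound depending on $n$. In top codimension there is the estimate $\alpha^{(n)}(X)\geq n/\sqrt[n]{(-K_X)^n}$ of \cite{Zh2}, but its right hand side can be arbitrarily small \cite[\S5.11]{Deb}. For small $k$, the inequality \eqref{zhu} is false without K-semistability (see Example \ref{bundle}).

The aim of this paper is to show that smoothness alone imposes sharp constraints on these invariants. Our first main result relates complementary codimensions.

\begin{introtheorem}\label{dual}
Let $X$ be any Fano manifold of dimension $n$. Then for $1\leq k\leq n$,
\begin{equation}\label{dualineq}
\alpha^{(k)}(X)+\alpha^{(n+1-k)}(X)\geq 1.
\end{equation}
In particular, $\alpha^{(k)}(X)\geq 1/2$ whenever $k>n/2$.
\end{introtheorem}

Equality holds in \eqref{dualineq} for every $k$ when $X\cong\PP^n$. The inequality can fail once $X$ has a single terminal singular point (see Example \ref{singular}).

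\begin{remark}
Theorem \ref{dual} can be compared with the Koll\'ar--Shokurov connectedness theorem. Take two anticanonical $\Q$-linear systems whose log canonical thresholds add up to less than $1$. Connectedness implies that their base loci meet. Theorem \ref{dual} says that the dimensions of the two base loci add up to at least $n$.
\end{remark}

Our second main result removes K-semistability from \eqref{zhu} above the middle codimension, and from the characterization of projective space in top codimension.

\begin{introtheorem}\label{bound}
Let $X$ be a Fano manifold of dimension $n$, and let $n/2<k\leq n$. If $k<n-2$, assume that every rational Hodge class of codimension less than $n-k$ is a polynomial in divisor classes. Then
$$
\alpha^{(k)}(X)\geq \frac{k}{n+1}.
$$
If equality holds and $2k>n+1$, then $X$ has Picard number one. For $k=n$, equality holds if and only if $X\cong\PP^n$.
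\end{introtheorem}

So \eqref{zhu} holds in the whole range $k>n/2$ for every Fano manifold of dimension at most $6$. In any dimension, it holds in that range for toric Fano manifolds, and for Fano manifolds which are complete intersections of ample divisors in smooth projective toric varieties. The case $k=n$ extends the bound of Bauer and Szemberg \cite{BS} on anticanonical Seshadri constants from the maximal ideal of a point to all ideals with finite cosupport. This case has a separate short proof, which also gives a gap (see Proposition \ref{top}).

\begin{remark}
We do not know whether the assumption on Hodge classes is necessary, nor whether equality for $(n+1)/2<k<n$ forces $X\cong\PP^n$. Some restriction on $k$ is needed, since \eqref{zhu} fails for a toric Fano manifold whenever $4k\leq n+1$.
\end{remark}

The proof of \eqref{zhu} in \cite{Zhu} rests on the valuative criterion for K-semistability. We replace it with valuative inequalities that hold on every Fano manifold (Theorem \ref{val}). To a divisorial valuation $v$ we attach a cohomology valued series $J$, which counts rational curves having contact with $v$. Up to a common shift of degrees, $J$ is the fundamental solution of the quantum differential equation applied to a polynomial of degree at most $A_X(v)$, and its coefficients of low degree are supported on base loci. A Wronskian then compares this vanishing with the degree of the polynomial. To make the Wronskian useful we must show that the virtual count of such curves through a general point is nonzero. We do this by identifying it with the degree of an affine cone.

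Several ingredients have earlier models. The construction of $J$ follows Givental's graph spaces \cite{Giv} and the Seidel and shift operators of a torus action \cite{Sei,BMO,Iri}, with a valuation in place of the action. Coefficients of $J$-functions appear as equivariant volumes of spaces of based maps in Braverman's work on flag manifolds \cite{Bra}. Positivity of point descendants on Fano manifolds, with no contact condition, is used in \cite{Wu}. The Wronskian argument is modeled on Shidlovskii's lemma \cite{Shi}.

\section{Preliminaries}
In this section $X$ is a Fano manifold. Here and below we write $L:=-K_X$.

\subsection{Valuations and base loci}
A divisorial valuation is a valuation $v=c\cdot\ord_F$, where $c>0$ and $F$ is a prime divisor over $X$. Its log discrepancy is $A_X(v)=cA_X(F)$. We call $v$ integral if $c$ is an integer. For $1\leq k\leq n$, set
$$
\eta_k(v):=\sup\frac{v(\aid)}{r},
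$$
where $\aid$ runs through the base ideals of all linear systems $\HH\subset|rL|$ with $\codim\bs\HH\geq k$. We also set $\eta_{n+1}(v):=0$. Then $\eta_1(v)$ is the pseudoeffective threshold of $v$, and $\eta_1(v)\geq\cdots\geq\eta_{n+1}(v)$. These numbers are close relatives of the successive minima of \cite{AI}. Since $\lct(\aid)=\min_v A_X(v)/v(\aid)$, we have
\begin{equation}\label{alphaeta}
\alpha^{(k)}(X)=\inf\left\{\frac{A_X(v)}{\eta_k(v)}\ \middle|\ \eta_k(v)>0\right\}.
\end{equation}

\subsection{Cohomology}\label{coh}
Write $\sH^p:=H^{2p}(X,\Q)$ and
$$
\sH:=\bigoplus_{p=0}^n\sH^p,\qquad F^k:=\bigoplus_{p\geq k}\sH^p,\qquad N:=\dim\sH.
$$
Let $\Hdg^p\subset\sH^p$ be the space of Hodge classes. As $X$ is Fano, $\sH^1$ is spanned by divisors. We denote the Poincar\'e pairing by $(x,y)$, and put
$$
[x,y]:=(-1)^p(x,y)\qquad\text{for }x\in\sH^p,\ y\in\sH.
$$
This defines a $(-1)^n$-symmetric bilinear form on $\sH$, and $[F^i,F^j]=0$ for $i+j>n$.

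\begin{definition}
A subspace $V\subset\bigoplus_p\Hdg^p$ is \emph{admissible} if it is stable under cup product with divisor classes and is not contained in $F^1$. For such a $V$, let $\bar V$ be its quotient by the kernel of the form $[\ ,\ ]|_V$, and let $\bar F^p\subset\bar V$ be the image of $V\cap F^p$. We put
$$
h(V):=\dim\bar V,\qquad h_p(V):=\dim\bar F^p/\bar F^{p+1}.
$$
\end{definition}

An admissible subspace need not be graded. If $V$ and $V'$ are admissible, choose $x\in V$ and $x'\in V'$ outside $F^1$. Then $[x,L^nx']\neq0$, so
\begin{equation}\label{nonorth}
[V,V']\neq0.
\end{equation}
In particular $h(V)>0$.

\subsection{The quantum differential equation}
Curve classes are taken modulo numerical equivalence, and $0$ counts as effective. Order the lattice of curve classes by a total group order refining the degree $L\cdot\beta$. Let $\KK$ be the field of series $\sum c_\beta Q^\beta$ with $c_\beta\in\Q$ and well-ordered support. It contains all series supported on effective classes, since there are finitely many of these in each degree. For $0\neq f\in\KK$, let $\ord f$ be the least value of $L\cdot\beta$ on the support of $f$. This is a valuation on $\KK$. A divisor class $D$ gives a derivation $\partial_D$ with $\partial_DQ^\beta=(D\cdot\beta)Q^\beta$.

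Let $\ast$ be the small quantum product. The fundamental solution $S(z)$ is defined by
$$
(S(z)x,y)=(x,y)+\sum_{\beta\neq0}Q^\beta\left\langle x,\frac{y}{z-\psi}\right\rangle_{0,2,\beta}.
$$
Both $\ast$ and $S(z)$ are homogeneous if $\sH^p$, $Q^\beta$ and $z$ are given degrees $p$, $L\cdot\beta$ and $1$.

\begin{theorem}[\cite{Giv}, see also {\cite[\S\S2--3]{Iri}}]\label{qde}
For $x,y\in\sH$ and $D\in\sH^1$, we have
$$
(z\partial_D+D\cup)S(z)x=S(z)(D\ast x),\qquad (S(-z)x,S(z)y)=(x,y).
$$
\end{theorem}

We mostly use the specialization $S:=S(1)$, acting on $\sH\otimes\KK$. Let $f\mapsto f^\dagger$ be the automorphism $Q^\beta\mapsto(-1)^{L\cdot\beta}Q^\beta$ of $\KK$. Extend $[\ ,\ ]$ by $[fx,gy]=f^\dagger g\,[x,y]$, and set $\nabla_D:=\partial_D+D\cup$. By homogeneity, Theorem \ref{qde} gives
\begin{equation}\label{unit}
\nabla_D(SP)=S(\partial_DP+D\ast P),\qquad [SP,SP']=[P,P'].
\end{equation}
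A \emph{polynomial of degree at most $a$} will mean a finite sum of terms $Q^\beta x$ with $\beta$ effective, $x\in\sH^p$ and $L\cdot\beta+p\leq a$. The operator $\partial_D+D\ast$ raises the degree by at most one.

\subsection{Rational curves}
Fano manifolds are rationally connected \cite{Cam,KMM}. Weak approximation at places of good reduction, applied to $X\times\PP^1\to\PP^1$, therefore gives the following.

\begin{theorem}[\cite{HT}]\label{jets}
Any finite jets of maps to $X$, prescribed at finitely many distinct points of $\PP^1$, are realized by a morphism $\PP^1\to X$.
\end{theorem}

Let $t$ be the coordinate on $\PP^1$. A genus zero stable map to $\PP^M\times\PP^1$ of bidegree $(d,1)$ consists of vertical trees and the graph of a map $(f_0:\cdots:f_M)$, where the $f_j\in\C[t]$ have no common zero. Suppose that the trees over points $t_i\neq\infty$ have degrees $d_i$.

\begin{theorem}[\cite{Giv}, {\cite[Lemma 2.6]{LLY}}]\label{collapse}
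Sending such a stable map to the tuple $\big(f_j\prod_i(t-t_i)^{d_i}\big)_j$ defines a $\C^*$-equivariant morphism from $\Mb_{0,0}(\PP^M\times\PP^1,(d,1))$ to the projective space of $(M+1)$-tuples of polynomials of degree at most $d$.
\end{theorem}

\subsection{Seshadri constants}
The Seshadri constant $\epsilon(L,p)$ is the infimum of $L\cdot C/\mult_pC$ over the curves $C$ through a point $p$.

\begin{theorem}[\cite{BS}, see also \cite{LZ}]\label{sesh}
If $\epsilon(L,p)>n$ for some $p\in X$, then $X\cong\PP^n$.
\end{theorem}

\section{Examples and the Top Codimension}
We begin with three examples which show that the main results are sharp and that some of their hypotheses are needed.

\begin{example}
Suppose that $L=lH$ with $|H|$ base point free. Intersecting $k$ general members of $|H|$ gives $\alpha^{(k)}(X)\leq k/l$, as observed in \cite{Zhu}. Theorem \ref{dual} turns these upper bounds into lower bounds:
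$$
\frac{k-(n+1-l)}{l}\leq\alpha^{(k)}(X)\leq\frac kl.
$$
For $\PP^n$ the two sides agree, and \eqref{dualineq} is an equality.
\end{example}

\begin{example}\label{bundle}
Suppose that $4k\leq n+1$, and put $a:=n+1-3k\geq k$. Let $X$ be the toric $\PP^{a+k-1}$-bundle over $\PP^{2k}$ with Cox coordinates $x_0,\ldots,x_{2k}$ of degree $(1,0)$, $y_1,\ldots,y_a$ of degree $(2,1)$ and $w_1,\ldots,w_k$ of degree $(0,1)$. Its nef cone is spanned by $(1,0)$ and $(2,1)$. Hence $L=(1,0)+(a+k)(2,1)$ is ample. The anticanonical sections
$$
x_i^{2a+2k+1}w_i^{a+k},\qquad 1\leq i\leq k,
$$
have a base locus of codimension $k$. The order of vanishing along $x_1=\cdots=x_k=0$ shows that
$$
\alpha^{(k)}(X)\leq\frac{k}{2a+2k+1}<\frac{k}{n+1}.
$$
\end{example}

\begin{example}\label{singular}
For $n\geq3$, the weighted projective space $X=\PP(1^n,2)$ has one singular point, which is terminal, and $-K_X=\OS(n+2)$. Powers of $k$ of the coordinates of weight one give $\alpha^{(k)}(X)\leq k/(n+2)$. So \eqref{zhu} and \eqref{dualineq} both fail for every $k$.
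\end{example}

In top codimension, a vanishing theorem is enough. Inequalities of Izumi type like \eqref{izumi} below were applied to Seshadri constants in \cite{Zh1}.

\begin{proposition}\label{top}
Let $X$ be a Fano manifold of dimension $n$ which is not isomorphic to $\PP^n$. Then
$$
\alpha^{(n)}(X)\geq\frac{n^2-n+1}{n^2}>\frac{n}{n+1}.
$$
\end{proposition}
\begin{proof}
Let $\HH\subset|rL|$ have nonempty finite base locus and base ideal $\aid$. Let $v$ compute $\theta:=\lct(X,\frac1r\HH)$, and scale it so that $v(\aid)=r$ and $A_X(v)=\theta$. Its center is a point $p$.

For rational $0<c<1$, the multiplier ideal $\mathcal J=\mathcal J(\aid^{c/r})$ has $H^1(X,\mathcal J)=0$ by Nadel vanishing \cite[\S9.4]{Laz}. Its cosupport is finite, so its colength is at most $h^0(\OS_X)=1$. Thus $\fm_p\subset\mathcal J$ near $p$, which gives $v(\fm_p)>c-\theta$. Letting $c\to1$, we get $v(\fm_p)\geq1-\theta$.

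Let $\mu=\ord_p\aid$ and choose $D\in\HH$ with $\mult_pD=\mu$. Take general smooth hypersurfaces $H_1,\ldots,H_{n-1}$ through $p$. Their intersection is a smooth curve meeting $D$ with multiplicity $\mu$ at $p$. By inversion of adjunction, $(X,\sum H_i+\frac1\mu D)$ is log canonical at $p$. Therefore
\begin{equation}\label{izumi}
\theta=A_X(v)\geq(n-1)v(\fm_p)+\frac{v(D)}{\mu}\geq(n-1)(1-\theta)+\frac r\mu.
\end{equation}
No curve lies in $\bs\HH$, so $\mu/r\leq\epsilon(L,p)\leq n$ by Theorem \ref{sesh}. Now \eqref{izumi} gives $n\theta\geq n-1+1/n$.
\end{proof}

\begin{example}
The estimate $2/3<\alpha^{(2)}(\PP^1\times\PP^1)\leq3/4$ is obtained in \cite{Zhu}. Proposition \ref{top} shows that the value is $3/4$.
\end{example}

\section{Valuative Inequalities}
This section is devoted to the following theorem, from which both main results will be deduced.

\begin{theorem}\label{val}
Let $X$ be a Fano manifold of dimension $n$, and let $v,v'$ be divisorial valuations.
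\begin{enumerate}
\item We have
$$
\min_{1\leq k\leq n+1}\big(\eta_k(v)+\eta_{n+2-k}(v')\big)\leq A_X(v)+A_X(v').
$$
\item There is an admissible subspace $V\subset\sH$ such that
$$
\frac{1}{h(V)}\sum_{k=1}^{n}h_{k-1}(V)\,\eta_k(v)\leq A_X(v).
$$
\end{enumerate}
\end{theorem}

The geometric part of the proof is contained in the next proposition.

\begin{proposition}\label{series}
Let $v$ be an integral divisorial valuation and let $|rL|$ be base point free. For $1\leq k\leq n$, let $\aid_k$ be the base ideal of a linear system $\HH_k\subset|rL|$ with $\codim\bs\HH_k\geq k$. Then there are a rational number $\ell\geq0$ and a series $J=\sum Q^\beta J_\beta$, indexed by effective classes and with each $J_\beta\in\sH$ a sum of algebraic classes, such that:
\begin{enumerate}
\item[(i)] $J=SP$ for a polynomial $P$ of degree at most $A_X(v)-\ell$;
\item[(ii)] $J_\beta\in F^k$ whenever $L\cdot\beta<v(\aid_k)/r-\ell$;
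\item[(iii)] $J_\beta\notin F^1$ for some $\beta$.
\end{enumerate}
\end{proposition}

\subsection{A degeneration of $X$}
Let $\C^*$ act on $X\times\PP^1$ through the second factor, with tangent weight $z$ at $0$ and $-z$ at $\infty$. Put $m_k:=v(\aid_k)$. Let $I_k$ be the sum of $\aid_k\cdot\OS_{X\times\PP^1}$ and the $m_k$-th power of the ideal of $X\times\{0\}$.

The formula $w(\sum f_jt^j)=\min_j(v(f_j)+j)$ defines an invariant divisorial valuation $w$ over $X\times\PP^1$. It has $w(t)=1$, $w(I_k)=m_k$ and log discrepancy $A_X(v)+1$ (see \cite[\S4]{BHJ}). Blow up the successive centers of $w$ until it appears as a divisor \cite[Lemma 2.45]{KM}. Then resolve the singularities and principalize the $I_k$ equivariantly. We obtain a smooth projective $\C^*$-variety $\YY$ with a birational morphism
$$
\pi:\YY\to X\times\PP^1,
$$
which is an isomorphism away from the fiber $\YY_0$ over $0$. We write $L$ also for its pullback to $\YY$. Choose a $\pi$-ample divisor $G$ supported on $\YY_0$.

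For a component $E'$ of $\YY_0$, let $a(E')$, $e_k(E')$ and $g(E')$ be its coefficients in $K_{\YY/X\times\PP^1}$, in the divisor of $I_k\cdot\OS_\YY$ and in $G$. Every section of $\YY\to\PP^1$ meets exactly one component of $\YY_0$. It does so transversally, and that component has multiplicity one. For a component $E'$ of multiplicity one we have $e_k(E')\leq m_k$, and we set
$$
\ell(E'):=\max_k\frac{m_k-e_k(E')}{r}\geq0.
$$

Among the components of multiplicity one, consider those minimizing $a+\ell$. Among these, consider those maximizing $\ell$. Among the latter, let $E$ be one minimizing $g$. From now on we write $a:=a(E)$ and $\ell:=\ell(E)$. The component corresponding to $w$ has multiplicity one, and its two invariants are $A_X(v)$ and $0$. Hence
\begin{equation}\label{cost}
a\leq A_X(v)-\ell,\qquad \frac{e_k(E)}{r}\geq\frac{m_k}{r}-\ell.
\end{equation}

For a curve class $\beta$ on $X$, let $\hat\beta$ be the class on $\YY$ which projects to $\beta$, has intersection number $1$ with $E$, and has intersection number $0$ with the other components of $\YY_0$. An effective cycle of class $\hat\beta$ has the form
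\begin{equation}\label{cycle}
\sigma+\Gamma+\Gamma',
\end{equation}
where $\sigma$ is a section, $\Gamma$ lies in $\YY_0$, and $\Gamma'$ lies in other fibers. The purpose of the choice of $E$ is the strict inequality in the following lemma.

\begin{lemma}\label{drop}
In \eqref{cycle}, let $E'$ be the component of $\YY_0$ met by $\sigma$. Then
\begin{equation}\label{nef}
rL\cdot\Gamma\geq e_k(E)-e_k(E')\qquad\text{for all }k.
\end{equation}
If $\Gamma=0$, then $E'=E$. If $\Gamma\neq0$, then $a(E')+L\cdot\Gamma>a$.
\end{lemma}
\begin{proof}
The intersection number of $\Gamma$ with a divisor supported on $\YY_0$ is the coefficient of $E$ in that divisor minus the coefficient of $E'$. In particular $\Gamma=0$ implies $E'=E$. The sheaf $I_k\otimes\OS(rL)$ is globally generated on $X\times\mathbb{A}^1$. So $rL$ minus the divisor of $I_k\cdot\OS_\YY$ is nef on $\YY_0$, which gives \eqref{nef}.

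It follows that $\ell(E')\leq\ell+L\cdot\Gamma$. By the minimality of $a+\ell$,
$$
a(E')+L\cdot\Gamma\geq a(E')+\ell(E')-\ell\geq a.
$$
Suppose that equality holds throughout. Then $E'$ also minimizes $a+\ell$, and $\ell(E')=\ell+L\cdot\Gamma$. The maximality of $\ell$ forces $L\cdot\Gamma=0$ and $\ell(E')=\ell$. Hence $\pi$ contracts $\Gamma$. If $\Gamma\neq0$, then $0<G\cdot\Gamma=g(E)-g(E')$, against the choice of $E$.
\end{proof}

\subsection{Construction of the series}
The moduli stack $\Mb_{0,0}(\YY,\hat\beta)$ has virtual dimension
$$
(n+1)-3-K_\YY\cdot\hat\beta=n+L\cdot\beta-a.
$$
Let $U_\beta$ be the open substack of maps with no component in the fiber $\YY_\infty=X$. Evaluating the section at $\infty$ gives a morphism $\ev:U_\beta\to X$.

In a $\C^*$-fixed stable map, the section is the strict transform of $\{x\}\times\PP^1$ for some $x\in X$, and the other components lie over $0$ and $\infty$. The degree of the part over $\infty$ is locally constant on the fixed locus. So the fixed substack $Z_\beta$ of $U_\beta$ is proper. With $N^{\vir}$ its virtual normal bundle \cite{GP}, define
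$$
J_\beta(z):=\ev_*\left(\frac{[Z_\beta]^{\vir}}{e(N^{\vir})}\right)\in\sH[z,z^{-1}],\qquad J(z):=\sum_\beta Q^\beta J_\beta(z).
$$
We put $J_\beta:=J_\beta(1)$ and $J:=J(1)$. The $J_\beta$ are sums of algebraic classes.

\begin{proof}[Proof of Proposition \ref{series}]
(i) Let $\iota:X=\YY_\infty\to\YY$ be the inclusion. Define $P_\beta(z)$ by the equivariant integrals
$$
(x,P_\beta(z))=\int_{[\Mb_{0,1}(\YY,\hat\beta)]^{\vir}}\ev_1^*\iota_*x,\qquad x\in\sH.
$$
The moduli stack is proper, so $P_\beta(z)\in\sH[z]$. It is homogeneous of degree $a-L\cdot\beta$. Let $P(z):=\sum Q^\beta P_\beta(z)$. Then $P:=P(1)$ is a polynomial of degree at most $a$, and $a\leq A_X(v)-\ell$ by \eqref{cost}.

We compute the integrals by virtual localization. Only the fixed maps whose marked point lies over $\infty$ contribute. Since $\YY$ is a product near $\infty$, cutting the source curve there works exactly as for the graph space (see \cite{Giv} or \cite[\S3]{Iri}). The fixed loci in question are $Z_\beta$, with the marked point on the section, and
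$$
Z_{\beta_1}\times_X\Mb_{0,2}(X,\beta_2),\qquad\beta_1+\beta_2=\beta,\quad\beta_2\neq0,
$$
with their natural virtual classes. In the first case the Euler class of the virtual normal bundle is $e(N^{\vir})(-z)$, where $-z$ comes from moving the marked point. In the second case it is $e(N^{\vir})(-z)(-z-\psi)$, where the new factors come from moving and smoothing the node over $\infty$. As $\iota^*\iota_*x=-zx$, the factors $-z$ cancel and we find
$$
(x,P(z))=(x,J(z))+\sum_{\beta_2\neq0}Q^{\beta_2}\left\langle x,\frac{J(z)}{-z-\psi}\right\rangle_{0,2,\beta_2}=(S(-z)x,J(z)).
$$
By Theorem \ref{qde}, $J(z)=S(z)P(z)$. Setting $z=1$ proves (i).

(ii) Consider a point of $Z_\beta$ whose image $x\in X$ is not in $\bs\HH_k$. The ideal $I_k$ is trivial near $(x,0)$, so $e_k(E')=0$ in the notation of Lemma \ref{drop}. We also have $L\cdot\Gamma=L\cdot\beta$. By \eqref{nef} and \eqref{cost}, $L\cdot\beta\geq m_k/r-\ell$. Thus for classes of smaller degree $\ev(Z_\beta)\subset\bs\HH_k$, and so $J_\beta\in F^k$.

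(iii) This is Lemma \ref{positive} below.
\end{proof}

\begin{lemma}\label{positive}
For some $\beta$, the component of $J_\beta$ in $\sH^0$ is nonzero.
\end{lemma}
\begin{proof}
Let $p\in X=\YY_\infty$ be a very general point. We use two standard consequences of generic smoothness (see \cite[\S II.3]{Kol}).

First, every section $\sigma$ of $\YY\to\PP^1$ through $p$ has nef normal bundle. Indeed, at a section whose normal bundle is not nef, the differential of evaluation at $\infty$ is not surjective, and there are only countably many families of sections. The normal bundle has degree $L\cdot\sigma-a(E')$, where $E'$ is the component of $\YY_0$ met by $\sigma$. So the sections through $p$ form smooth families of dimension
\begin{equation}\label{dimsec}
L\cdot\sigma-a(E').
\end{equation}
Second, rational curves of $L$-degree one on $X$ are not free. They lie in a closed subset $\Sigma\subsetneq X$, and $p\notin\Sigma$.

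Take a formal section of $\YY\to\PP^1$ through a general point of $E$. Any section whose image in $X\times\PP^1$ agrees with it to sufficiently high order also meets $E$. By Theorem \ref{jets}, there is such a section passing through $p$. Let $\hat\beta$ be its class, and put
$$
\delta:=L\cdot\beta-a,\qquad U_{\beta,p}:=\ev^{-1}(p)\subset U_\beta.
$$
The refined pullback $\xi:=p^![U_\beta]^{\vir}$ is an equivariant cycle class of dimension $\delta$ on $U_{\beta,p}$. The open substack $U^\circ\subset U_{\beta,p}$ of maps with irreducible source is nonempty. It is smooth of dimension $\delta$, and $\xi$ restricts to its fundamental class.

Embed $X$ in $\PP^M$ by a multiple of $L$ so that $p=(1:0:\cdots:0)$, and let $d$ be the degree of $\beta$ in this embedding. Let $W$ be the affine space of tuples $(f_0,\ldots,f_M)$ with $f_0$ monic of degree $d$ and $\deg f_j<d$ for $j>0$. Compose the natural map $\Mb_{0,0}(\YY,\hat\beta)\to\Mb_{0,0}(\PP^M\times\PP^1,(d,1))$ with the morphism of Theorem \ref{collapse}. The preimage of $W$ is $U_{\beta,p}$, so we get a proper equivariant morphism
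$$
\phi:U_{\beta,p}\to W.
$$
It is injective on $U^\circ$. With origin $o=(t^d,0,\ldots,0)$, the action on $W$ is linear, and its weights are nonzero and all of the same sign.

We claim that
\begin{equation}\label{small}
\dim\phi(U_{\beta,p}\setminus U^\circ)<\delta.
\end{equation}
A map outside $U^\circ$ has a cycle \eqref{cycle} with $\Gamma+\Gamma'\neq0$ and $\sigma$ passing through $p$. Apart from discrete data, its image under $\phi$ depends only on $\sigma$ and on the points $t_i\in\C^*$ over which $\Gamma'$ lies. By \eqref{dimsec} and Lemma \ref{drop}, $\sigma$ moves in a family of dimension
$$
\delta-L\cdot\Gamma'-\big(a(E')+L\cdot\Gamma-a\big)\leq\delta-L\cdot\Gamma',
$$
with strict inequality if $\Gamma\neq0$. If the tree over $t_i$ has $L$-degree one, then $\sigma(t_i)\in\Sigma$. Since $p\notin\Sigma$, this leaves finitely many choices of $t_i$ for each $\sigma$. So the points $t_i$ contribute at most $\frac12L\cdot\Gamma'$ parameters. This proves \eqref{small}.

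A variety of dimension less than $\delta$ carries no nonzero equivariant cycle class of dimension $\delta$. By \eqref{small} and excision, $\phi_*\xi$ is therefore the class of the closure $C$ of $\phi(U^\circ)$. This is a nonempty weighted cone of pure dimension $\delta$. After inverting $z$, we have
$$
[C]=\pm c\,z^{-\delta}[o],
$$
where $c>0$ is the degree of the weighted projectivization of $C$ (and $c=1$ if $\delta=0$).

On the other hand, the virtual localization formula \cite{GP} expresses $[U_\beta]^{\vir}$ as the pushforward of $[Z_\beta]^{\vir}/e(N^{\vir})$. Apply $p^!$ and $\phi_*$ to this identity. All fixed points map to $o$, so $\phi_*\xi$ equals $[o]$ times the $\sH^0$-component of $J_\beta(z)$. That component is thus $\pm cz^{-\delta}\neq0$.
\end{proof}

\subsection{The zero estimate}
By a derivative of $J$ of order $j$ we mean an element $\nabla_{D_1}\cdots\nabla_{D_j}J$ with $D_i\in\sH^1$.

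\begin{lemma}\label{wronski}
Let $J=\sum Q^\beta J_\beta\in\sH\otimes\KK$. Let $V\subset\sH$ be the smallest subspace that contains all $J_\beta$ and is stable under cup product with $\sH^1$. Then the derivatives of $J$ of order at most $N$ span $V\otimes\KK$.
\end{lemma}
\begin{proof}
We may assume $J\neq0$. The spans of the derivatives of order at most $j$ increase with $j$, and they are constant as soon as two consecutive ones agree. Hence the derivatives of order at most $N$ span a subspace $\mathcal V\subset V\otimes\KK$ which is stable under all $\nabla_D$.

Let $s=\dim\mathcal V$, and let $\omega\in(\bigwedge^s\sH)\otimes\KK$ generate $\bigwedge^s\mathcal V$. The class $D$ acts on $\bigwedge^s\sH$ as a derivation raising the degree by one, and $\nabla_D\omega=\lambda_D\omega$ for some $\lambda_D\in\KK$. Expand $\omega$ in a homogeneous basis of $\bigwedge^s\sH$. Pick a basis vector of least degree among those that occur, and scale $\omega$ so that its coefficient is $1$. The coefficient of this vector in $\nabla_D\omega$ is zero, so $\lambda_D=0$.

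Writing $\omega=\sum Q^\beta\omega_\beta$, we get $(D\cdot\beta)\omega_\beta+D\omega_\beta=0$ for all $D$. Since $D$ acts nilpotently, $\omega_\beta=0$ for $\beta\neq0$. Thus $\mathcal V=V_0\otimes\KK$ for a subspace $V_0\subset V$. This subspace contains every $J_\beta$ and is stable under $\sH^1$, so $V_0=V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{val}]
By homogeneity and continuity in the scaling of $v$ and $v'$, we may assume that both are integral. Choose linear systems $\HH_1,\ldots,\HH_n$ as in Proposition \ref{series}, and put $\mu_k:=v(\aid_k)/r$ and $\mu_{n+1}:=0$. Linear systems may be replaced by their powers, so we can make every $\mu_k$ as close to $\eta_k(v)$ as we like.

Apply Proposition \ref{series} to $mv$ for a positive integer $m$. Let $J$ and $\ell$ be the result, and let $V$ be as in Lemma \ref{wronski}. By (iii), $V$ is admissible. Every derivative $u=\sum Q^\beta u_\beta$ of $J$ of order at most $N$ has the following two properties:
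\begin{enumerate}
\item[(a)] $S^{-1}u$ is a polynomial of degree at most $mA_X(v)-\ell+N$;
\item[(b)] for $1\leq k\leq n+1$, we have $u_\beta\in V\cap F^k$ whenever $L\cdot\beta<m\mu_k-\ell$.
\end{enumerate}
The first follows from (i) and \eqref{unit}, and the second from (ii). For $k=n+1$ we use that $\ell\geq0$.

(1) Do the same for $v'$, marking the resulting objects with a prime. By \eqref{nonorth} and Lemma \ref{wronski}, there are derivatives $u$ and $u'$ of order at most $N$ with $[u,u']\neq0$. By (a) and \eqref{unit},
$$
\ord[u,u']\leq mA_X(v)+mA_X(v')-\ell-\ell'+2N.
$$
The form pairs the $\sH^{k-1}$-component of $u$ with the $\sH^{n+1-k}$-component of $u'$. So (b) gives
$$
\ord[u,u']\geq m\min_{1\leq k\leq n+1}(\mu_k+\mu'_{n+2-k})-\ell-\ell'.
$$
Compare the two bounds, divide by $m$ and let $m\to\infty$. Then let $\mu_k\to\eta_k(v)$ and $\mu'_k\to\eta_k(v')$.

(2) Write $h=h(V)$. By Lemma \ref{wronski}, there are derivatives $u_1,\ldots,u_h$ of order at most $N$ whose images form a basis of $\bar V\otimes\KK$. Choose a basis of $\bar V$ adapted to the filtration $\bar F^\bullet$. Let $\Delta\neq0$ be the determinant of the coordinates of the $u_i$ in this basis. For each $k$, there are $h_{k-1}(V)$ basis vectors in $\bar F^{k-1}\setminus\bar F^k$, and the corresponding coordinates vanish on $\bar F^k$. By (b),
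$$
\ord\Delta\geq\sum_{k=1}^{n+1}h_{k-1}(V)(m\mu_k-\ell).
$$
The form $[\ ,\ ]$ is nondegenerate on $\bar V$, so $\det([u_i,u_j])$ is a nonzero rational multiple of $\Delta^\dagger\Delta$. By (a) and \eqref{unit}, this determinant only involves monomials $Q^\beta$ with $L\cdot\beta\leq2h(mA_X(v)-\ell+N)$. Hence $\ord\Delta\leq h(mA_X(v)-\ell+N)$. The terms $h\ell$ cancel, and we obtain
$$
\frac1{h(V)}\sum_{k=1}^nh_{k-1}(V)\,\mu_k\leq A_X(v)+\frac Nm.
$$
The space $V$ depends on $m$ and on the $\HH_k$, but the vector $(h_p(V))_p$ takes only finitely many values. We can therefore let $m\to\infty$ and $\mu_k\to\eta_k(v)$ along a sequence on which this vector is constant.
\end{proof}

\section{Proof of Theorem \ref{dual}}
\begin{proof}[Proof of Theorem \ref{dual}]
Let $v$ and $v'$ be divisorial valuations, scaled so that
$$
\eta_k(v)=\eta_{n+1-k}(v')=1.
$$
Let $1\leq j\leq n+1$. If $j\leq k$, then $\eta_j(v)\geq1$. If $j>k$, then $n+2-j\leq n+1-k$, and so $\eta_{n+2-j}(v')\geq1$. By Theorem \ref{val}(1), we get $A_X(v)+A_X(v')\geq1$. Taking the infimum over $v$ and $v'$ and using \eqref{alphaeta} gives \eqref{dualineq}.

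If $k>n/2$, then $k\geq n+1-k$. Hence $\alpha^{(k)}(X)$ is at least as large as the other summand in \eqref{dualineq}, and $\alpha^{(k)}(X)\geq1/2$.
\end{proof}

\section{Proof of Theorem \ref{bound}}
In view of Theorem \ref{val}(2), it remains to estimate the numbers $h_p(V)$. This is where Hodge theory enters.

\begin{proposition}\label{hodge}
Let $n/2<k\leq n$, and assume that $\Hdg^p$ is spanned by products of divisor classes for all $p<n-k$. Then every admissible subspace $V$ satisfies
$$
\frac{h_0(V)+\cdots+h_{k-1}(V)}{h(V)}\geq\frac{k}{n+1}.
$$
The inequality is strict if $(n+1)/2<k<n$ and $X$ has Picard number at least two.
\end{proposition}
\begin{proof}
Put $m:=n-k<n/2$. Let $G^p\subset\Hdg^p$ be the image of $V\cap F^p$ in $F^p/F^{p+1}=\sH^p$, and let $g_p:=\dim G^p$. Since $V$ is admissible, $L\cdot G^p\subset G^{p+1}$, and $G^p$ contains every product of $p$ divisor classes. By assumption $G^p=\Hdg^p$ for $p<m$. Hence for $p\leq m$ we have
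$$
L\cdot\Hdg^{p-1}\subset G^p\subset\Hdg^p.
$$
So $G^p$ is the direct sum of $L\cdot\Hdg^{p-1}$ and a space of primitive Hodge classes. By the Lefschetz decomposition and the Hodge--Riemann relations, the form $(x,L^{n-2p}y)$ is nondegenerate on $G^p$ for $p\leq m$. The hard Lefschetz theorem also gives $1=g_0\leq g_1\leq\cdots\leq g_m$.

Define subspaces $T^p\subset G^p$ by
$$
T^p:=\begin{cases}
G^p,&0\leq p\leq m,\\
L^{p-m}\cdot G^m,&m<p<n-m,\\
L^{2p-n}\cdot G^{n-p},&n-m\leq p\leq n.
\end{cases}
$$
The Poincar\'e pairing between $T^p$ and $T^{n-p}$ is perfect for every $p$. Lift a basis of each $T^p$ to $V\cap F^p$. In the Gram matrix of these lifts for $[\ ,\ ]$, the block $(i,j)$ is zero when $i+j>n$ and invertible when $i+j=n$. So the matrix is invertible. With $s:=g_0+\cdots+g_m$, we get
\begin{equation}\label{rank}
h(V)\geq\sum_p\dim T^p=2s+(n-2m-1)g_m\geq\frac{n+1}{m+1}\,s,
\end{equation}
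where the last step uses $g_m\geq s/(m+1)$.

The space $\bar F^k$ is orthogonal to $\bar F^{m+1}$, which has codimension at most $s$ in $\bar V$. Since the form on $\bar V$ is nondegenerate, $\dim\bar F^k\leq s$. Therefore
$$
\frac{h_0(V)+\cdots+h_{k-1}(V)}{h(V)}=1-\frac{\dim\bar F^k}{h(V)}\geq1-\frac{m+1}{n+1}=\frac{k}{n+1}.
$$

Finally, suppose that $(n+1)/2<k<n$, so that $m\geq1$ and $n-2m-1>0$. The Picard number is $g_1$. If it is at least two, then $g_m>s/(m+1)$, and the last inequality in \eqref{rank} is strict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
If $k\geq n-2$, the hypothesis of Proposition \ref{hodge} only concerns $p\leq1$, where it always holds. So the proposition applies in all cases. For a divisorial valuation $v$, take $V$ as in Theorem \ref{val}(2). Since $\eta_j(v)\geq\eta_k(v)$ for $j\leq k$,
$$
A_X(v)\geq\frac{h_0(V)+\cdots+h_{k-1}(V)}{h(V)}\,\eta_k(v)\geq\frac{k}{n+1}\,\eta_k(v).
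$$
By \eqref{alphaeta}, $\alpha^{(k)}(X)\geq k/(n+1)$.

The fraction in the middle takes finitely many values as $V$ varies. If $(n+1)/2<k<n$ and the Picard number is at least two, each of these values exceeds $k/(n+1)$, and hence so does $\alpha^{(k)}(X)$. If $k=n$, equality forces $X\cong\PP^n$ by Proposition \ref{top}. Conversely, the ideal of a point shows that $\alpha^{(n)}(\PP^n)=n/(n+1)$.
\end{proof}

\end{document}
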